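\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\ate}{\delta_{\rm ATE}}
\newcommand{\ds}{\delta^*_n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\hd}{\widehat{d_k^2}}
\allowdisplaybreaks

\title{When Does the Mantel-Haenszel Risk Difference Estimate the Average Treatment Effect?\\ Exact Conditions and Optimal Rates for Arbitrary Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mantel-Haenszel (MH) risk difference is a common way to adjust a binary trial endpoint for discrete covariates. \citet{Qiu} gave sufficient conditions, in three asymptotic regimes, for it to be asymptotically normal about the average treatment effect (ATE). We give a necessary and sufficient condition in the same sampling model, assuming nothing about the number of strata, their sizes, the response probabilities or the heterogeneity of effects. It rests on a Berry-Esseen bound of optimal order about an explicit center, with a constant that depends only on the allocation ratio. With $n$ patients and unrestricted heterogeneity, the conclusion holds for every configuration of $K$ strata and nondegenerate responses exactly when $K=o(\sqrt n)$. We construct a variance estimator that allows any number of single-patient arms and preserves the optimal rate. Finally, we show that appending one pooled $2\times2$ table to the data removes the bias. The resulting Wald interval for the ATE has coverage error $O(n^{-1/2})$ uniformly over all stratifications and all patterns of heterogeneity, provided that the responses are nondegenerate.
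\end{abstract}

\section{Introduction}

The methods of \citet{MH} combine $2\times2$ tables across strata and are valued for working with both large and small tables. The risk difference version is due to \citet{GR}. Its classical theory, including the variance estimator of \citet{Sato}, supposes that all strata share one risk difference. \citet{Noma} dropped this assumption while holding the arm sizes in each stratum fixed.

In a randomized trial the arm and stratum sizes are usually random, and the usual target is the ATE. \citet{Qiu} studied the MH estimator in this setting. Their main result (their Theorem 2) is a central limit theorem about the ATE for a fixed number of strata, for strata of bounded size, and for a mixture of the two. In the last two cases it places two restrictions on the stratum-specific effects. It also requires response probabilities bounded away from 0 and 1, and the accompanying variance estimator requires that single-patient arms be rare. The method has since been implemented in software \citep{Bannick} and examined in small trials \citep{Schnuerch}.

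Related work does not determine when this central limit theorem holds. \citet{Glimm} treats the MH test as a test of the ATE with a fixed number of strata and fixed allocation fractions. \citet{Xin} allow a growing number of strata for the post-stratified estimator, provided that every allocation fraction converges to its target. \citet{Zeng} obtain mean squared error rates for other estimators with many strata. The Berry-Esseen bounds of \citet{Tian} concern stratified permutations with given stratum sizes. Those of \citet{Mirakh} allow random sizes, but involve a Lyapunov ratio over strata, which is not small when a few strata are large.

This article settles the question for the model of \citet{Qiu}. We prove one normal approximation that is valid for every stratum distribution and has the optimal order of error (Theorem \ref{th:be}). We then obtain a necessary and sufficient condition for asymptotic normality about the ATE (Theorem \ref{th:iff}). Strata that happen to be empty change both the center and the variance, so the answer differs from what the earlier conditions suggest. We also give a variance estimator for the whole range (Theorem \ref{th:var}), and a modified MH estimator that needs no condition on the strata or on heterogeneity (Theorem \ref{th:aug}).

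Section \ref{sec:setup} gives the setup and reviews the earlier theorem. Section \ref{sec:main} contains the main results, Section \ref{sec:ext} the extensions, and Section \ref{sec:disc} a discussion. Technical proofs are in the Supplement that follows.

\section{Setup and Review}\label{sec:setup}

\subsection{Setup}

Each patient has a stratum $Z\in\{1,2,\dots\}$ and binary potential outcomes $Y^{(0)},Y^{(1)}$. The treatment $A\in\{0,1\}$ is independent of these, with known probabilities $P(A=a)=\pi_a>0$. We observe $n\ge2$ independent copies $O_i=(Z_i,A_i,Y_i)$ of $(Z,A,Y^{(A)})$. The $\pi_a$ are fixed, and $\gamma=\pi_0\pi_1$. All other parameters may depend on $n$, and the number $K$ of strata may be infinite. Write
\[
\rho_k=P(Z=k)>0,\quad \lambda_k=n\rho_k,\quad p_{ak}=E(Y^{(a)}\mid Z=k),\quad v_{ak}=p_{ak}(1-p_{ak}).
\]
The risk difference in stratum $k$ is $\delta_k=p_{1k}-p_{0k}$, and $\ate=\sum_k\rho_k\delta_k$.

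Let $n_{yak}$ count the patients with outcome $y$ in arm $a$ of stratum $k$. Let $n_{.ak}$ be the arm size, $N_k$ the stratum size, and $\hat K$ the number of nonempty strata. The MH estimator is
\[
\hat\delta=\frac1W\sum_kw_k\hat\delta_k,\qquad w_k=\frac{n_{.1k}n_{.0k}}{N_k},\qquad \hat\delta_k=\frac{n_{11k}}{n_{.1k}}-\frac{n_{10k}}{n_{.0k}},\qquad W=\sum_kw_k .
\]
Undefined statistics are set to zero. Put $X_k(\theta)=w_k(\hat\delta_k-\theta)$. The binomial moments of $n_{.1k}$ give
\begin{align}
E\{X_k(\theta)\mid N_k\}&=\gamma(N_k-1)_+(\delta_k-\theta),\label{eq:mean}\\
V_k(\theta):=\var\{X_k(\theta)\mid N_k\}&=\alpha_1(N_k)v_{1k}+\alpha_0(N_k)v_{0k}+\beta(N_k)(\delta_k-\theta)^2,\label{eq:cvar}
\end{align}
where $\alpha_a(0)=\beta(0)=0$ and, for $N\ge1$,
\[
\alpha_a(N)=\gamma\frac{N-1}N\{1+(N-2)\pi_{1-a}\},\qquad \beta(N)=\gamma\frac{N-1}N\{N-1-(4N-6)\gamma\}.
\]
The conditional mean of $w_k$ and its conditional variance $\beta(N_k)$ are computed in \citet{Qiu}.

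We write $\Kol(T)=\sup_x|P(T\le x)-\Phi(x)|$ for the distance to the standard normal law. In the theorems, $c$ and $C$ are positive constants that depend only on $\pi_1$, and $x\asymp y$ means $cy\le x\le Cy$.

\subsection{Review: the existing limit theorem}

Theorem 2 of \citet{Qiu} concludes that $(\hat\delta-\ate)/(\sigma_n^2+\nu_n^2)^{1/2}\xrightarrow{d}N(0,1)$, where in our notation
\begin{equation}\label{eq:old}
W^2(\sigma_n^2+\nu_n^2)=\sum_k\left[\frac{n_{.1k}n_{.0k}^2v_{1k}+n_{.1k}^2n_{.0k}v_{0k}}{N_k^2}+\{\beta(N_k)+\gamma^2\lambda_k\}(\delta_k-\ate)^2\right].
\end{equation}
It assumes $\epsilon<p_{ak}<1-\epsilon$ for a fixed $\epsilon>0$. In the large-stratum regime $K$ is fixed. In the sparse regime $K\to\infty$, every stratum satisfies $1\le N_k\le c_0$, a positive fraction of strata contain both arms, and
\begin{equation}\label{eq:oldcond}
\sum_k(\delta_k-\ate)=o(\sqrt n),\qquad \frac{\max_k(\delta_k-\ate)^2}{\sum_k(\delta_k-\ate)^2}\to0.
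\end{equation}
The mixed regime combines the two.

The sparse regime is an idealization that independent sampling does not produce. Multinomial counts are negatively associated \citep{JP}. Hence, for any set $\mathcal K$ of strata and all large $n$,
\[
P(1\le N_k\le c_0\text{ for all }k\in\mathcal K)^2\le\prod_{k\in\mathcal K}P(N_k\ge1)P(N_k\le c_0)\le(1-c_1)^{|\mathcal K|},
\]
with $c_1>0$ depending only on $c_0$. The last step holds because $P(N_k=0)$ is bounded below when $\lambda_k\le1$, and $P(N_k>c_0)$ is bounded below when $\lambda_k>1$. A theory for many small strata must therefore allow empty strata and unbounded sizes.

\section{Main results: MH risk difference}\label{sec:main}

\subsection{Center and information}

By \eqref{eq:mean}, the MH weights lose one patient from every nonempty stratum. Define
\[
q_k=P(N_k\ge1)=1-(1-\rho_k)^n,\qquad g_k=E(N_k-1)_+=\lambda_k-q_k,
\]
and let $\kappa_n=\sum_kq_k=E\hat K$ and $m_n=\sum_kg_k=n-\kappa_n$. The center of the estimator is
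\begin{equation}\label{eq:center}
\ds=\frac1{m_n}\sum_kg_k\delta_k=\ate-\frac{B_n}{m_n},\qquad B_n=\sum_kq_k(\delta_k-\ate).
\end{equation}
With $d_k=\delta_k-\ds$, we measure the information in the trial by
\[
I_n=\sum_kg_k\,(v_{1k}+v_{0k}+d_k^2).
\]
Finally, let $s_n^2=\var\{\sum_kX_k(\ds)\}$ and $\tau_n=s_n/(\gamma m_n)$. We often use the elementary estimates
\begin{equation}\label{eq:elem}
q_k\asymp\min(1,\lambda_k),\qquad g_k\asymp\min(\lambda_k,\lambda_k^2),\qquad P(N_k\ge2)\asymp\min(1,\lambda_k^2).
\end{equation}

\subsection{Asymptotic theory for arbitrary strata}

\begin{theo}\label{th:be}
For every $n\ge2$, all stratum probabilities and all $p_{ak}\in[0,1]$, we have $s_n^2\asymp I_n$ and
\[
\Kol\left(\frac{\hat\delta-\ds}{\tau_n}\right)\le\frac C{\sqrt{I_n}} .
\]
Moreover, with a remainder bounded by an absolute constant,
\begin{equation}\label{eq:s}
s_n^2=\sum_kE\big[V_k(\ds)+\gamma^2\{N_k-(-1)^{N_k}\}d_k^2;\,N_k\ge2\big]-\frac{\gamma^2}n\Big\{\sum_kd_kE(N_k;\,N_k\ge2)\Big\}^2+O(1).
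\end{equation}
\end{theo}

Here $E(X;\mathcal E)=E(X\one_{\mathcal E})$. The theorem covers strata of intermediate size, more strata than patients, and rare outcomes.

The order $I_n^{-1/2}$ cannot be improved. Take $p_{1k}=1/2$ and $p_{0k}=0$ for all $k$. Let $\lambda_1$ be large, and spread the remaining probability so thinly that $\sum_{k\ge2}g_k\le1/n$. Then $I_n\asymp\lambda_1$. With probability at least $c\lambda_1^{-1/2}$, stratum 1 is the only stratum with positive weight and exactly half of its treated patients respond. Thus $\hat\delta$ has an atom of that size at $1/2$.

Our main result is the exact form of the central limit theorem for the ATE.

\begin{theo}\label{th:iff}
For any sequence of trials with $n\to\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] There are constants $\tau_n'>0$ such that $(\hat\delta-\ate)/\tau_n'\xrightarrow{d}N(0,1)$.
\item[(ii)] $I_n\to\infty$ and $\displaystyle\sum_k\{1-(1-\rho_k)^n\}(\delta_k-\ate)=o(\sqrt{I_n})$.
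\end{itemize}
When they hold, $\tau_n'/\tau_n\to1$.
\end{theo}

Suppose that $\epsilon<p_{ak}<1-\epsilon$ and that the expected number of empty strata is $o(\sqrt n)$. Then only $o(\sqrt n)$ strata have $\lambda_k\le1$, so $I_n$ is of order $n$. Also $B_n=\sum_k(\delta_k-\ate)+o(\sqrt n)$. In this case the first condition in \eqref{eq:oldcond} is necessary and sufficient, and the second is not needed. When the \emph{expected} stratum sizes are bounded, however, \eqref{eq:oldcond} does not even ensure consistency.

\begin{exam}\label{ex}
Take three groups of $n/6$ strata, with $\lambda_k=1,2,3$ and $\delta_k=0.2,-0.4,0.2$ respectively, and let $p_{0k}=1/2$. Then $\ate=0$ and $\sum_k\delta_k=0$, and both parts of \eqref{eq:oldcond} hold. Yet Theorem \ref{th:be} gives
\[
\hat\delta\xrightarrow{p}0.2\,\frac{e^{-1}-2e^{-2}+e^{-3}}{3+e^{-1}+e^{-2}+e^{-3}}\approx0.008 .
\]
Without \eqref{eq:oldcond} the bias can be much larger. Let half of the population lie in one stratum with $\delta_k=0.2$, and the rest in strata with $\lambda_k=1$ and $\delta_k=-0.2$. Then $\ate=0$, while $\hat\delta\xrightarrow{p}0.2(e-1)/(e+1)\approx0.09$.
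\end{exam}

Theorem \ref{th:iff} also determines how many strata can be used safely.

\begin{coro}\label{cor}
Fix $\epsilon\in(0,1/4)$, and let $K_n\ge2$ and $0\le R_n\le1/2$. Consider trials with at most $K_n$ strata, $\epsilon<p_{ak}<1-\epsilon$, and $\max_{k,l}|\delta_k-\delta_l|\le R_n$. Statement (i) holds for every sequence of such trials if and only if
\[
K_n=o(n^2)\qquad\text{and}\qquad R_n\min(K_n,n)=o(\sqrt n).
\]
With no restriction on the $\delta_k$, it holds for every sequence if and only if $K_n=o(\sqrt n)$.
\end{coro}

The next result recovers the large-stratum theorem of \citet{Qiu}, with their normalization, and extends it to all trials with $\kappa_n=o(n)$. Let
\[
\Sigma_n=\sum_k\rho_k\left\{\frac{v_{1k}}{\pi_1}+\frac{v_{0k}}{\pi_0}+\Big(\frac1\gamma-3\Big)(\delta_k-\ate)^2\right\}.
\]

\begin{prop}\label{prop}
Suppose that $\kappa_n=o(n)$ and $\liminf\Sigma_n>0$. Then $n\tau_n^2/\Sigma_n\to1$ and $(\sigma_n^2+\nu_n^2)/\tau_n^2\xrightarrow{p}1$. Consequently $(\hat\delta-\ate)/(\sigma_n^2+\nu_n^2)^{1/2}\xrightarrow{d}N(0,1)$ if and only if $B_n=o(\sqrt n)$.
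\end{prop}

The condition $\kappa_n=o(n)$ cannot be dropped. If all $\lambda_k$ equal a constant $\lambda$, then $B_n=0$. By \eqref{eq:s}, the mean of \eqref{eq:old} then exceeds $s_n^2$ by $\gamma^2\{(2\lambda-1)e^{-\lambda}+e^{-2\lambda}\}\sum_kd_k^2+o(n)$, and the factor in braces is positive.

\subsection{A variance estimator for arbitrary strata}

An arm with one patient has no sample variance. Given $N_k\ge2$, however, each arm receives two or more patients with a known positive probability. We therefore define, for $N_k\ge2$,
\begin{align*}
\hat v_{ak}&=\frac{n_{1ak}n_{0ak}}{\pi_a^2N_k(N_k-1)},\\
\hd(\theta)&=\frac{n_{11k}n_{00k}(1-\theta)^2+n_{01k}n_{10k}(1+\theta)^2+(n_{11k}n_{10k}+n_{01k}n_{00k})\theta^2}{\gamma N_k(N_k-1)}-\hat v_{1k}-\hat v_{0k},\\
\hat V_k(\theta)&=\alpha_1(N_k)\hat v_{1k}+\alpha_0(N_k)\hat v_{0k}+\beta(N_k)\hd(\theta).
\end{align*}
Given $N_k$, these are unbiased for $v_{ak}$, $(\delta_k-\theta)^2$ and $V_k(\theta)$. Following \eqref{eq:s}, put $\hat\tau^2=\hat V(\hat\delta)/W^2$, where
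\begin{equation}\label{eq:Vhat}
\hat V(\theta)=\sum_{k:N_k\ge2}\Big[\hat V_k(\theta)+\gamma^2\{N_k-(-1)^{N_k}\}\hd(\theta)\Big]-\frac1n\Big\{\sum_{k:N_k\ge2}\frac{N_k}{N_k-1}X_k(\theta)\Big\}^2 .
\end{equation}
Strata with two or more patients, all in one arm, contribute to $\hat V$ although they do not contribute to $\hat\delta$. The sign $(-1)^{N_k}$ estimates $P(N_k=0)^2$. This is the device of \citet{GT} for extrapolating to a sample of twice the size.

\begin{theo}\label{th:var}
In the generality of Theorem \ref{th:be}, $\Kol\{(\hat\delta-\ds)/\hat\tau\}\le C/\sqrt{I_n}$. If $I_n\to\infty$, then $\hat\tau/\tau_n\xrightarrow{p}1$.
\end{theo}

When $I_n\to\infty$, the interval $\hat\delta\pm z\hat\tau$ therefore covers $\ate$ with probability
\[
\Phi(z+\gamma B_n/s_n)-\Phi(-z+\gamma B_n/s_n)+o(1).
\]
This tends to the nominal level exactly when condition (ii) holds.

\section{Extensions}\label{sec:ext}

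\subsection{Removing the bias with one additional table}

The patient lost from each stratum can be restored. Form a table, labeled $k=0$, with entries
\[
n_{ya0}=\sum_{k\ge1:\,N_k\ge1}\frac{n_{yak}}{N_k},\qquad y,a\in\{0,1\}.
\]
Each nonempty stratum contributes a total count of one, so the table has size $\hat K$. Compute $w_0$ and $\hat\delta_0$ from it as from any other table. The MH formula applied to all the tables gives
\[
\tilde\delta=\frac{W\hat\delta+w_0\hat\delta_0}{\tilde W},\qquad \tilde W=W+w_0 .
\]
This estimator lies in $[-1,1]$ and has no tuning parameter. It equals the unadjusted difference in proportions if there is a single stratum, or if no two patients share a stratum. Sums over $k$ will continue to exclude $k=0$.

For its variance, let
\[
h_\theta(O_i,O_j)=(A_i-A_j)\{Y_i-Y_j-\theta(A_i-A_j)\},\qquad \psi_i=\psi_i(\theta,\mu)=(A_i-\pi_1)(Y_i-\theta A_i-\mu).
\]
Put $\hat\mu=\hat K^{-1}\sum_i(Y_i-\tilde\delta A_i)/N_{Z_i}$ and $\tilde\tau^2=\tilde V(\tilde\delta,\hat\mu)/\tilde W^2$, where
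\[
\tilde V(\theta,\mu)=\sum_{k:N_k\ge2}\Big\{\hat V_k(\theta)+\gamma^2\frac{(N_k-1)(N_k-3)}{N_k}\hd(\theta)\Big\}+\sum_{i=1}^n\frac{\psi_i}{N_{Z_i}^2}\Big\{\psi_i+2\sum_{j:Z_j=Z_i}h_\theta(O_i,O_j)\Big\}.
\]

\begin{theo}\label{th:aug}
(a) For every $n\ge2$, all stratum probabilities and all $p_{ak}\in[0,1]$,
\[
E(\tilde\delta-\ate)^2\le\frac Cn\qquad\text{and}\qquad\Kol\left(\frac{\tilde\delta-\ate}{\tilde\tau}\right)\le\frac C{\sqrt{n\Sigma_n}} .
\]
(b) If $\kappa_n=o(n)$, then $\tilde\delta-\ate=\hat\delta-\ds+o_p(n^{-1/2})$.
\end{theo}

If $\epsilon<p_{ak}<1-\epsilon$, then $\Sigma_n\ge4\epsilon(1-\epsilon)$. The interval $\tilde\delta\pm z\tilde\tau$ then has coverage error $O(n^{-1/2})$ with no further assumption. The unadjusted estimator is also valid for any strata, because it ignores them. Part (b) shows that $\tilde\delta$ keeps the adjustment: when $\kappa_n=o(n)$, it removes the bias of $\hat\delta$ at no first-order cost in variance.

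The construction is related to the leave-one-out adjustment of \citet{Wu}. Up to a remainder of order one, its estimating function centers $Y_i-\theta A_i$ at a stratum mean in which patient $i$ has been replaced by a pooled value.

\subsection{The conditional estimand}

\citet{Qiu} also study $\delta_{\rm MH}=W^{-1}\sum_kw_k\delta_k$. For this estimand, too, the regimes and the restriction on single-patient arms can be removed. Let $\hat\tau_{\rm MH}^2=W^{-2}\sum_{k:N_k\ge2}\{\alpha_1(N_k)\hat v_{1k}+\alpha_0(N_k)\hat v_{0k}\}$.

\begin{prop}\label{prop:cond}
In the generality of Theorem \ref{th:be}, $\Kol\{(\hat\delta-\delta_{\rm MH})/\hat\tau_{\rm MH}\}\le C\{\sum_kg_k(v_{1k}+v_{0k})\}^{-1/2}$.
\end{prop}

\section{Discussion}\label{sec:disc}

Two quantities decide whether the MH risk difference supports normal inference about the ATE. The information $I_n$ must grow, and the sum $B_n$ must be small compared with $\sqrt{I_n}$. Heterogeneity alone does no harm, since $B_n=0$ for equally likely strata. Bias arises when the effect is associated with stratum size, as when small sites respond differently from large ones. If this is plausible and the number of strata is not small compared with $\sqrt n$, the estimator $\tilde\delta$ is the safer choice.

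Our results concern simple randomization with a fixed allocation ratio, and do not cover permuted blocks or minimization. We make no efficiency claim for very sparse strata. The constants are not evaluated, and we report no simulations. In particular, $\hat V$ and $\tilde V$ are not guaranteed to be positive in small samples; the error bounds include the probability that they are not.

\appendix
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section{Supplement: technical proofs}

Section \ref{sec:tools} proves a normal approximation for sums over strata. The later sections apply it. Constants in the lemmas depend only on the constants in their hypotheses and on the order $p$ of any moment. We write $E_k$ for expectation over independent patients from stratum $k$, and we often drop the subscript $n$.

We use the following standard inequalities for a function $F$ of independent variables $\Xi_1,\dots,\Xi_n$.
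\begin{itemize}
\item \emph{Projection:} $\var F\ge\sum_i\var E(F\mid\Xi_i)$.
\item \emph{Efron-Stein:} $\var F\le\sum_iE(F-F^{(i)})^2$ whenever $F^{(i)}$ does not depend on $\Xi_i$ \citep[Theorem 3.1]{BLM}.
\item \emph{Its moment form:} $\|F-EF\|_p^2\le C_p\|\sum_i(F-F_i')^2\|_{p/2}$ for $p\ge2$, where $F_i'$ is computed with an independent copy of $\Xi_i$ \citep[Theorem 2]{BBLM}.
\end{itemize}

\subsection{Normal approximation for sums over strata}\label{sec:tools}

For a function $f$ of an unordered sample $\eta$, let $\partial_of(\eta)=f(\eta+o)-f(\eta)$ be the effect of adding a patient $o$. Fix nonnegative sequences $\xi_k$ and $\zeta_k$, and put
\[
J=1+\sum_k\Big\{g_k\xi_k+\frac{\lambda_k\zeta_k}{(1+\lambda_k)^2}\Big\}.
\]
Let $F=\sum_kf_k$, where $f_k$ is a function of the sample in stratum $k$ and vanishes if that sample is empty. Call $F$ \emph{regular} if, for all samples $\eta$ of size $N\ge0$ and patients $o,o'$ in stratum $k$,
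\begin{align}
|\partial_of_k(\eta)|&\le C,\tag{R1}\\
|\partial_o\partial_{o'}f_k(\eta)|&\le C\{(N+1)^{-1}+(1+\lambda_k)^{-1}\},\tag{R2}\\
E_k\{\partial_of_k(\eta)\}^2&\le C\{\xi_k\one(N\ge1)+\zeta_k(N+1)^{-2}\}.\tag{R3}
\end{align}
In (R3), the expectation is over $o$ and the $N$ members of $\eta$. A linear combination of boundedly many regular statistics, with bounded coefficients, is regular.

Our examples have the form $f_k=\ell(N)\bar\phi$. Here $\bar\phi$ averages a uniformly bounded symmetric kernel $\phi$ over the subsets of size $r\in\{1,2\}$ of the stratum. Both $\ell$ and $\phi$ may depend on $k$. Write $\nabla\ell(N)=\ell(N+1)-\ell(N)$.
\begin{itemize}
\item \emph{Type I:} $r=2$, $\ell(0)=\ell(1)=0$, $|\nabla\ell|\le C$, and $|\nabla^2\ell(N)|$ obeys the bound in (R2). Then $F$ is regular whenever $E_k\phi^2\le C\xi_k$.
\item \emph{Type II:} $|\ell|\le C$ and $|\nabla\ell(N)|\le C/(N+1)$. Then $F$ is regular whenever $E_k\phi^2\le C\zeta_k$, and $|\partial_of_k|\le C/(N+1)$.
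\end{itemize}
To verify these claims, note that $\partial_o\bar\phi=r(\bar\phi_o-\bar\phi)/(N+1)$, where $\bar\phi_o$ averages over the subsets containing $o$. So the first and second differences of $\bar\phi$ are $O\{(N+1)^{-1}\}$ and $O\{(N+1)^{-2}\}$. Also $E_k\bar\phi^2\le E_k\phi^2$ and $E_k(\partial_o\bar\phi)^2\le CE_k\phi^2/(N+1)^2$. The product rule for differences now gives (R1)--(R3). For Type I, the condition on $\nabla^2\ell$ is used only for (R2), and it holds if $\ell(N)=c_1N+c_2+c_3/N$ for $N\ge2$.

We also allow one term that couples the strata. Let $G_j=\sum_i\phi_j(O_i)/N_{Z_i}$ for $j=1,2$, with $\phi_j$ bounded and $EG_j=0$. Put
\[
Q=G_1G_2/\hat K .
\]
The statistics $G_1$, $G_2$ and $\hat K$ are of Type II. We take $Q=0$ except in the proof of Theorem \ref{th:aug}.

Let $O'$ be an independent copy of the sample $O$, and let $U_1,\dots,U_n$ be independent uniform variables on $[0,1]$. For $t\in[0,1]$, let $O_i^t=O_i'$ if $U_i\le t$ and $O_i^t=O_i$ otherwise. The sample $O^t$ has the same law as $O$. Denote its stratum sizes by $N_k^t$, and define
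\begin{gather*}
\cL_i=\{Z_i,Z_i'\},\qquad M_k=\#\{i:k\in\cL_i\},\qquad r_k=\frac1{N_k+1}+\frac1{N_k^t+1}+\frac1{1+\lambda_k},\\
\omega_i=\sum_{k\in\cL_i}r_k\le6,\qquad\Omega=\sum_i\omega_i=\sum_kM_kr_k .
\end{gather*}

\begin{lemma}\label{lem:mom}
(a) If $F$ satisfies (R3), then $\var F\le CJ$.

(b) For each $p\ge2$, we have $\|r_k\|_p\le C/(1+\lambda_k)$, $\|M_k+1\|_p\le C(1+\lambda_k)$, and
\[
\|\Omega+1\|_p\le C\kappa,\qquad \|G_j\|_p+\|\hat K-\kappa\|_p\le C\sqrt\kappa,\qquad\|1/\hat K\|_p\le C/\kappa .
\]
In particular, $\|G_j^2/\hat K\|_p\le C$ and $\|Q\|_p\le C$.
\end{lemma}

\begin{proof}
A binomial variable $X$ with mean $\lambda$ satisfies $\|X+1\|_p\le C(1+\lambda)$ and $\|(X+1)^{-1}\|_p\le C/(1+\lambda)$. For (a), apply Efron-Stein with $F^{(i)}$ computed after deleting patient $i$. With $N_k'\sim{\rm Binom}(n-1,\rho_k)$, this gives
\[
\var F\le C\sum_k\lambda_k\{\xi_kP(N_k'\ge1)+\zeta_kE(N_k'+1)^{-2}\}\le CJ .
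\]

The first two bounds in (b) are the binomial bounds, since $EM_k\le2\lambda_k$. Note that $\kappa\ge1$. By \eqref{eq:elem}, at most $C\kappa$ strata have $\lambda_k>1$, and each has $\|M_kr_k\|_p\le C$. The other strata contribute to $\Omega$ at most a constant times a binomial variable with mean at most $C\kappa$. Thus $\|\Omega+1\|_p\le C\kappa$.

Replacing $O_i$ by $O_i'$ changes $G_j$ and $\hat K$ by at most $C\omega_i$, and $\sum_i\omega_i^2\le6\Omega$. The moment form of Efron-Stein gives the bounds of order $\sqrt\kappa$. Applying them with $2p$ in place of $p$ gives $P(\hat K<\kappa/2)\le C\kappa^{-p}$. Since $\hat K\ge1$, the bound on $1/\hat K$ follows. H\"older's inequality gives the last statement.
\end{proof}

Step 1 of the next proof is known. It combines the resampling form of Stein's method \citep{Chatterjee,LP} with the monotonicity argument of \citet{SZ19,SZ25}. Steps 2 and 3 bound the resulting variances by $J$ rather than by $n$, as rare outcomes and very sparse strata require.

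\begin{lemma}\label{lem:be}
Let $F$ be regular, and let $f=F-Q$ have variance $\sigma^2>0$. Then $\Kol\{(f-Ef)/\sigma\}\le C\sqrt J/\sigma^2$.
\end{lemma}

\begin{proof}
We may assume $n\ge3$, since otherwise $\sigma\le C$. Let a subscript $-i$ denote deletion of patient $i$, and put
\begin{gather*}
\Delta_i=(\partial_{O_i}-\partial_{O_i'})f(O_{-i}),\qquad\Delta_i^t=(\partial_{O_i}-\partial_{O_i'})f(O^t_{-i}),\\
T_t=\frac12\sum_i\Delta_i\Delta_i^t,\qquad T_t^*=\frac12\sum_i\Delta_i|\Delta_i^t| .
\end{gather*}

\emph{Step 1: Stein's method.} In this step only, normalize so that $\Lambda=f(O)$ has mean 0 and variance 1. For any function $\varphi$, the derivative of $E\{\varphi(\Lambda)f(O^t)\}$ in $t$ is $-\sum_iE\{\varphi(\Lambda)\Delta_i^t\}$. Exchanging $O_i$ and $O_i'$ changes the signs of $\Delta_i$ and $\Delta_i^t$, and it turns $\Lambda$ into $\Lambda-\Delta_i$. Hence $ET_t^*=0$ and
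\begin{equation}\label{eq:cov}
E\{\Lambda\varphi(\Lambda)\}=\frac12\int_0^1\sum_iE[\{\varphi(\Lambda)-\varphi(\Lambda-\Delta_i)\}\Delta_i^t]\,dt .
\end{equation}
Taking $\varphi(w)=w$ shows that $\int_0^1ET_t\,dt=1$.

Now let $\varphi$ be the bounded solution of $\varphi'(w)-w\varphi(w)=\one(w\le x)-\Phi(x)$. Then $|\varphi'|\le1$, and $w\varphi(w)$ is increasing and bounded by 1 in absolute value \citep[Lemma 2.3]{CGS}. The increasing function $\chi(w)=w\varphi(w)+\one(w>x)$ satisfies $|\chi|\le2$ and $|\varphi'(w)-\varphi'(w')|\le|\chi(w)-\chi(w')|$. Therefore
\[
|\varphi(\Lambda)-\varphi(\Lambda-\Delta_i)-\varphi'(\Lambda)\Delta_i|\le\Delta_i\{\chi(\Lambda)-\chi(\Lambda-\Delta_i)\}.
\]
By the same exchange, \eqref{eq:cov} differs from $\int_0^1E\{\varphi'(\Lambda)T_t\}dt$ by at most $2\int_0^1E\{T_t^*\chi(\Lambda)\}dt$. Returning to the original scale, we obtain
\[
\Kol\{(f-Ef)/\sigma\}\le\sigma^{-2}\int_0^1\{\sd(T_t)+4\sd(T_t^*)\}\,dt .
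\]
It remains to show that $\var T\le CJ$, where $T$ is $T_t$ or $T_t^*$ and $t$ is fixed.

\emph{Step 2: differences.} Put $\varepsilon(\eta)=(1+|G_1|+|G_2|)/\hat K$ for a nonempty sample $\eta$. The vector $(\hat K,G_1,G_2)$ lies in a convex cone $\{(x,y,z):|y|,|z|\le Cx\}$. On this cone, $yz/x$ has gradient at most $C(|y|+|z|)/x$ and Hessian at most $C/x$. Adding a patient to a stratum of size $N$ moves the vector by at most $C/(N+1)$ and does not decrease $\hat K$. Thus
\[
|\partial_oQ|\le\frac{C\varepsilon(\eta)}{N+1}\le\frac C{N+1}.
\]
It follows that $|\partial_o\partial_{o'}Q|\le C/(N+1)$ if $o$ and $o'$ share a stratum. If they lie in different strata, of sizes $N$ and $N'$, the two moves add, and $|\partial_o\partial_{o'}Q|\le C/\{\hat K(N+1)(N'+1)\}$. In that case $\partial_o\partial_{o'}F=0$.

Regard $T$ as a function of the independent triples $\Xi_i=(O_i,O_i',U_i)$. Let a superscript $(j)$ denote deletion of $\Xi_j$. Put $\hat K_*=\min\{\hat K(O),\hat K(O^t)\}$ and $\varepsilon=\varepsilon(O)+\varepsilon(O^t)$. Deleting two patients changes $N_k+1$, $\hat K$ and $\varepsilon(\cdot)$ by bounded factors. Hence, by (R2), for $i\ne j$,
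\[
|\Delta_i-\Delta_i^{(j)}|+|\Delta_i^t-\Delta_i^{t(j)}|\le CH_{ij},\qquad H_{ij}=\sum_{k\in\cL_i\cap\cL_j}r_k+\frac{\omega_i\omega_j}{\hat K_*}.
\]
By (R1), $|\Delta_j^t|\le C$, and so
\begin{equation}\label{eq:Tdiff}
|T-T^{(j)}|\le C|\Delta_j|+C\sum_{i\ne j}H_{ij}\big(|\Delta_i^t|+|\Delta_i^{(j)}|\big).
\end{equation}

Condition on $\mathcal Z=(Z_i,Z_i',U_i)_{i\le n}$, which determines every $H_{ij}$. Each of $\Delta_i$, $\Delta_i^t$ and $\Delta_i^{(j)}$ is a sum of two parts. The part from $Q$ is at most $C\varepsilon\omega_i$ in absolute value. By (R3), the part from $F$ has conditional $L^2$ norm at most $Ce_i$, where
\[
e_i^2=\sum_{k\in\cL_i}\{\xi_k\one(M_k\ge2)+\zeta_kr_k^2\}.
\]
Let $\Gamma_i=1+\sum_{k\in\cL_i}M_kr_k+\Omega/\hat K_*$. For any $x_i\ge0$, the Cauchy-Schwarz inequality gives
\[
\sum_j\Big(\sum_iH_{ij}x_i\Big)^2\le C\sum_kM_k^2r_k^2\sum_{i:k\in\cL_i}x_i^2+C\frac{\Omega^2}{\hat K_*^2}\sum_ix_i^2\le C\sum_i\Gamma_i^2x_i^2 .
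\]
Apply Efron-Stein with \eqref{eq:Tdiff}. For the parts from $F$, use the conditional Minkowski inequality and then the last display with $x_i=e_i$. For the parts from $Q$, use the last display with $x_i=\varepsilon\omega_i$. This yields
\begin{equation}\label{eq:varT}
\var T\le C\sum_iE\{\Gamma_i^2(e_i^2+\varepsilon^2\omega_i^2)\}.
\end{equation}

\emph{Step 3: moments.} Lemma \ref{lem:mom}(b) gives $\|\varepsilon\|_p\le C\kappa^{-1/2}$ and $\|1/\hat K_*\|_p\le C/\kappa$. Altering two triples changes each of $r_k$, $M_k+1$, $\Omega+1$, $\hat K_*$ and $\varepsilon$ by a bounded factor. Their moment bounds therefore also hold conditionally on $(\Xi_i,\Xi_j)$. In particular $E(\Gamma_i^4\mid\Xi_i,\Xi_j)\le C$.

For $k\in\cL_i$, we have $\one(M_k\ge2)\le\min\{1,\sum_{j\ne i}\one(k\in\cL_j)\}$. Conditioning on $\Xi_j$ in each term of the sum gives the first bound below, and H\"older's inequality gives the other two:
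\begin{gather*}
E\{\Gamma_i^2\one(M_k\ge2)\mid\Xi_i\}\le C\min(1,\lambda_k),\\
E(\Gamma_i^2r_k^2\mid\Xi_i)\le\frac C{(1+\lambda_k)^2},\qquad E(\Gamma_i^2\varepsilon^2r_k^2\mid\Xi_i)\le\frac C{\kappa(1+\lambda_k)^2}.
\end{gather*}
Finally, $\sum_iP(k\in\cL_i)\le2\lambda_k$ and $\sum_k\lambda_k(1+\lambda_k)^{-2}\le C\kappa$. So \eqref{eq:varT} is at most $CJ$.
\end{proof}

The last lemma handles random denominators.

\begin{lemma}\label{lem:ratio}
Let $S$ be regular, with $ES=0$, $\var S=s^2$ and $J\le Cs^2$. Let $\mathcal T$ be a statistic. Suppose that for each $|x|\le\sqrt s$ there is a statistic $L$ such that $xL/s$ is regular, $\var L\le Cs^2$ and, outside an event of probability at most $C/s$,
\begin{equation}\label{eq:ratio}
\mathcal T=\frac{S-Q}{s+(L-EL)/s+O(1+|x|)} .
\end{equation}
Then $\Kol(\mathcal T)\le C/s$. The same holds if \eqref{eq:ratio} is replaced by $\mathcal T=(S-Q)/\sqrt V$ with
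\begin{equation}\label{eq:ratio2}
V=s^2+2(L-EL)+O\{s(1+|x|)\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $s$ is large. By Chebyshev's inequality, $|L-EL|\le s^{3/2}$ outside an event of probability $C/s$. Then \eqref{eq:ratio2} implies \eqref{eq:ratio} by expansion of the square root, and the denominator in \eqref{eq:ratio} is positive.

Put $f_x=S-Q-x(L-EL)/s$. Up to an event of probability $C/s$, the event $\{\mathcal T\le x\}$ lies between the two events $\{f_x\le xs\pm C(1+x^2)\}$. Since $\|Q\|_2\le C$, we have $Ef_x=O(1)$ and $\sd(f_x)=s+O(1+|x|)$. For $|x|\le\sqrt s$, Lemma \ref{lem:be} gives
\[
P(\mathcal T\le x)=\Phi[x+O\{(1+x^2)/s\}]+O(1/s)=\Phi(x)+O(1/s).
\]
Monotonicity and $\Phi(-\sqrt s)\le C/s$ cover the remaining $x$.
\end{proof}

\subsection{Proof of Theorem \ref{th:be}}

Let $S=\sum_kX_k(\ds)=W(\hat\delta-\ds)$ and $u_k=v_{1k}+v_{0k}+d_k^2$. Summing over treated-control pairs gives
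\begin{equation}\label{eq:pair}
X_k(\theta)=\tfrac12(N_k-1)_+\bar h_\theta,\qquad E_kh_\theta=2\gamma(\delta_k-\theta),\qquad E_kh_\theta^2=2\gamma\{v_{1k}+v_{0k}+(\delta_k-\theta)^2\}.
\end{equation}
Thus $S$ is of Type I with $\xi_k=u_k$. The display in the proof of Lemma \ref{lem:mom}(a) gives $s^2\le CI\le Cm$. By \eqref{eq:mean} and \eqref{eq:center}, $ES=0$. The strata are independent given $Z_1,\dots,Z_n$, so
\begin{equation}\label{eq:total}
s^2=\sum_kEV_k(\ds)+\gamma^2\var D,\qquad D=\sum_kd_k(N_k-1)_+ .
\end{equation}

\textbf{Lower bound on the variance.} For $N\ge2$, we have $\alpha_a(N)\ge c(N-1)$ and
\[
\beta(N)=\gamma(1-1/N)\{(N-2)(1-4\gamma)+1-2\gamma\}\ge\gamma/4 .
\]
Hence
\begin{equation}\label{eq:low}
\sum_k\{g_k(v_{1k}+v_{0k})+d_k^2P(N_k\ge2)\}\le Cs^2 .
\end{equation}
Let $q_k'=1-(1-\rho_k)^{n-1}$. Up to a constant, $E(D\mid Z_1=k)=d_kq_k'$. Also $\lambda_kq_k'=g_k+P(N_k\ge2)$ and $\sum_kg_kd_k=0$. The projection and Cauchy-Schwarz inequalities give
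\[
\var D\ge\sum_k\lambda_k(q_k'd_k)^2-\frac1n\Big\{\sum_kd_kP(N_k\ge2)\Big\}^2\ge\sum_k\lambda_k(q_k'd_k)^2-\sum_kd_k^2P(N_k\ge2).
\]
By \eqref{eq:total} and \eqref{eq:low}, $\sum_k\lambda_k(q_k'd_k)^2\le Cs^2$. Now $g_k\le CP(N_k\ge2)$ if $\lambda_k\le1$, and $g_k\le C\lambda_k(q_k')^2$ if $\lambda_k>1$. Together with \eqref{eq:low}, this proves $I\le Cs^2$.

\textbf{Normal approximation.} We may assume $I\ge1$. Take $\xi_k=u_k+I/m$ and $\zeta_k=0$, so that $J=1+2I\le Cs^2$. The statistic $W$ is of Type I with kernel $(A_i-A_j)^2$, and $EW=\gamma m$. Since $(s^2/m)^2\le CI/m\le C$, the statistic $L=s^2W/(\gamma m)$ is regular, and $\var L\le Cs^2$. In particular $P(W=0)\le C/s^2$. When $W>0$,
\[
\frac{\hat\delta-\ds}{\tau_n}=\frac S{s+(L-EL)/s}.
\]
Lemma \ref{lem:ratio} gives the bound.

\textbf{Variance formula.} Write $(N_k-1)_+=N_k-\one_k$, with $\one_k=\one(N_k\ge1)$, and let $b_k=\rho_k(1-\rho_k)^{n-1}$. For all $k$ and $l$,
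\begin{align*}
\cov(N_k,N_l)&=n\rho_k\{\one(k=l)-\rho_l\},\qquad\cov(\one_k,N_l)=nb_k\{\one(k=l)-\rho_l\},\\
\cov(\one_k,\one_l)&=\one(k=l)\{(1-\rho_k)^n-(1-2\rho_k)^n\}+(x-y)^n-x^n,
\end{align*}
where $x=(1-\rho_k)(1-\rho_l)$ and $y=\rho_k\rho_l$. If $\rho_k+\rho_l\le1$, Taylor's theorem gives
\[
|(x-y)^n-x^n+nb_kb_l|\le n^2y^2x^{n-2}/2 .
\]
These errors sum to at most $\{\sum_kn\rho_k^2(1-\rho_k)^{n-2}\}^2/2\le2$. The only other case is $k=l$ with $\rho_k>1/2$, and it contributes $O(1)$. Thus
\[
\var D=\sum_kd_k^2\{\lambda_k-2nb_k+(1-\rho_k)^n-(1-2\rho_k)^n\}-\frac1n\Big\{\sum_kd_k(\lambda_k-nb_k)\Big\}^2+O(1).
\]
We have $nb_k=P(N_k=1)$ and $(1-2\rho_k)^n=E(-1)^{N_k}$. So the coefficient of $d_k^2$ in the first sum is $E\{N_k-(-1)^{N_k};N_k\ge2\}$, and $\lambda_k-nb_k=E(N_k;N_k\ge2)$. Substitution in \eqref{eq:total} proves \eqref{eq:s}.\qed

\subsection{Proofs of Theorem \ref{th:iff}, Corollary \ref{cor} and Proposition \ref{prop}}

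\begin{proof}[Proof of Theorem \ref{th:iff}]
Since $(\ds-\ate)/\tau_n=-\gamma B_n/s_n$, Theorem \ref{th:be} shows that (ii) implies (i).

For the converse, we first show that $\hat\delta$ has a large atom when $I$ is bounded. Let $\iota$ be an integer nearest to $\ds$. We claim that, for $N\ge2$,
\begin{equation}\label{eq:atom}
P\{X_k(\iota)=0\mid N_k=N\}\ge e^{-CNu_k}.
\end{equation}
If $u_k\ge1/100$, it suffices that all $N$ patients are treated, which has probability $\pi_1^N$. If $u_k<1/100$, let $y_a\in\{0,1\}$ be nearest to $p_{ak}$. Then $|y_a-p_{ak}|\le2v_{ak}$, so
\[
|y_1-y_0-\ds|\le2u_k+\sqrt{u_k}<1/2 .
\]
Hence $y_1-y_0=\iota$. It now suffices that every patient in arm $a$ has outcome $y_a$, for $a=0,1$. This has probability at least $(1-2u_k)^N$, which proves \eqref{eq:atom}.

Conditional independence, Jensen's inequality and $E(N_k;N_k\ge2)\le2g_k$ give $P\{\sum_kX_k(\iota)=0\}\ge e^{-CI}$. On this event $\hat\delta\in\{\iota,0\}$, so $\hat\delta$ has an atom of mass at least $e^{-CI}/2$. Under (i) the largest atom tends to zero, and therefore $I_n\to\infty$.

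Theorem \ref{th:be} now gives $(\hat\delta-\ds)/\tau_n\xrightarrow{d}N(0,1)$. By the convergence of types theorem, $\tau_n'/\tau_n\to1$ and $(\ds-\ate)/\tau_n\to0$. This is (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Constants may now depend on $\epsilon$, so that $I\asymp m$. If the strata with $\lambda_k\ge1$ carry at least half of the probability, then $m\ge cn$ by \eqref{eq:elem}. Otherwise \eqref{eq:elem} and Cauchy-Schwarz give $m\ge cn^2/K_n$. By \eqref{eq:center}, $|B_n|\le R_n\min(K_n,m)$. Considering $K_n\le n$ and $K_n>n$ separately, we obtain
\[
m\ge c\min(n,n^2/K_n),\qquad |B_n|/\sqrt m\le CR_n\min(K_n,n)/\sqrt n .
\]
This proves sufficiency. It also applies with $R_n=2$, which is no restriction on the $\delta_k$.

For necessity, $K_n$ equally likely strata give $I\le Cn^2/K_n$, so $K_n=o(n^2)$ is needed. Next, take $M=\min(K_n,n)-1$ strata with $\rho_k=1/(2n)$ and $\delta_k=0$. Put the remaining probability in one stratum with $\delta_k=R_n$, and let every $p_{0k}=1/4$. Then $\ate=R_n\{1-M/(2n)\}\ge R_n/2$, and
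\[
-B_n\ge R_nM\{(1-e^{-1/2})/2-1/(2n)\}.
\]
Since $I\le Cn$, condition (ii) forces $R_nM=o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We have $m/n\to1$ and $|\ds-\ate|\le2\kappa/m\to0$. Since $\var W\le Cn$, also $W/n\xrightarrow{p}\gamma$. Up to errors bounded by $C\one(N\ge1)$, the functions $\alpha_a(N)$, $\beta(N)$ and $\{N-(-1)^N\}\one(N\ge2)$ equal $\gamma\pi_{1-a}N$, $\gamma(1-4\gamma)N$ and $N$. Moreover,
\[
\sum_kd_kE(N_k;N_k\ge2)=\sum_kd_kP(N_k\ge2)=O(\kappa).
\]
Hence both \eqref{eq:s} and the mean of the right side of \eqref{eq:old} equal $\gamma^2n\Sigma_n+o(n)$. The right side of \eqref{eq:old} changes by at most $C$ when one patient is deleted, so its variance is $O(n)$. This proves the two limits. The last claim follows from Theorem \ref{th:iff}, since $I_n$ is of order $n$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:var} and Proposition \ref{prop:cond}}

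\begin{proof}[Proof of Theorem \ref{th:var}]
We may assume that $s$ is large. Take $\xi_k=u_k$ and $\zeta_k=0$. The studentized statistic is $S/\hat V(\hat\delta)^{1/2}$, so it suffices to verify \eqref{eq:ratio2}. Write \eqref{eq:Vhat} as
\[
\hat V(\ds+y)=P_0+yP_1+y^2P_2-(S_+-yP_3)^2/n .
\]
The statistic $S_+$ is regular of Type I. Both $\hat v_{ak}$ and $\hd(\ds)=\overline{h^2_{\ds}}/(2\gamma)-\hat v_{1k}-\hat v_{0k}$ are pair averages of bounded kernels $\phi$ with $E_k|\phi|\le Cu_k$. So $P_0$ satisfies (R1) and (R3), and only its alternating term can violate (R2). The statistics $W,P_1,P_2,P_3$ are bounded by $C\sum_k(N_k-1)_+$ and satisfy (R3) with $\xi_k$ replaced by 1. Their means and variances are therefore $O(m)$. By \eqref{eq:mean} and \eqref{eq:s},
\[
EP_0-(ES_+)^2/n=s^2+O(1).
\]

\emph{Substituting $\hat\delta$.} By Chebyshev's inequality, outside an event of probability $C/s$,
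\[
|S|,\ |S_+-ES_+|\le s^{3/2},\qquad|W-\gamma m|,\ |P_j-EP_j|\le\sqrt{ms}\quad(j=1,2,3).
\]
Take $y=\hat\delta-\ds=S/W$, and recall that $s^2\le Cm\le Cn$. Then $y^2P_2=O(s^3/m)=O(s)$, and
\[
yP_j=S\Big\{\frac{EP_j}{\gamma m}+O(\sqrt{s/m})\Big\}=\frac{EP_j}{\gamma m}S+O(s),\qquad j=1,3.
\]
Expand $(S_+-yP_3)^2/n$ about $ES_+=O(n)$. The quadratic remainder is $O(s^3/n)=O(s)$. Hence, for nonrandom bounded $c_1$ and $c_2$,
\begin{equation}\label{eq:exp}
\hat V(\hat\delta)=s^2+(P_0-EP_0)+c_1S+c_2(S_+-ES_+)+O(s).
\end{equation}
The three centered terms have variance $O(s^2)$. Therefore $\hat\tau/\tau_n\xrightarrow{p}1$ when $s\to\infty$.

\emph{The alternating term.} Fix $|x|\le\sqrt s$, put $M=s/(1+|x|)\ge1$, and let
\[
P_*=-\gamma^2\sum_{k:\lambda_k>M}(-1)^{N_k}\one(N_k\ge2)\,\hd(\ds).
\]
By \eqref{eq:elem}, $\sum_{k:\lambda_k>M}u_k\le CI/M\le Cs(1+|x|)$. Given $Z_1,\dots,Z_n$, the terms of $P_*$ are independent and bounded, with absolute means at most $Cu_k$. So the conditional mean and variance of $P_*$ are both $O\{s(1+|x|)\}$. It follows that $P_*-EP_*=O\{s(1+|x|)\}$ outside an event of probability $C/s$.

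Thus \eqref{eq:exp} gives \eqref{eq:ratio2} with $2L=P_0-P_*+c_1S+c_2S_+$, and $\var L\le Cs^2$ by Lemma \ref{lem:mom}(a). The alternating terms that remain in $L$ belong to strata with $\lambda_k\le M$, where $|x|/s\le2/(1+\lambda_k)$. Hence $xL/s$ satisfies (R2) and is regular. Lemma \ref{lem:ratio} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
Take $S=\sum_kX_k(\delta_k)=W(\hat\delta-\delta_{\rm MH})$, and let $V=2L$ be the sum in the definition of $\hat\tau^2_{\rm MH}$. Both are regular with $\xi_k=v_{1k}+v_{0k}$ and $\zeta_k=0$. By \eqref{eq:mean} and \eqref{eq:cvar}, $ES=0$ and $\var S=EV\asymp\sum_kg_k\xi_k$. If this sum is below 1, the bound is trivial. Otherwise Lemma \ref{lem:ratio} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:aug}}

In this proof $\theta=\ate$, $d_k=\delta_k-\theta$ and $u_k=v_{1k}+v_{0k}+d_k^2$. Put $\mu_k=E_k(Y-\theta A)$ and $\mu=\kappa^{-1}\sum_kq_k\mu_k$. Let $\bar\psi_k$ be the mean of $\psi_i(\theta,\mu)$ in stratum $k$, and take
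\[
G_1=\sum_i\frac{A_i-\pi_1}{N_{Z_i}},\qquad G_2=\sum_i\frac{Y_i-\theta A_i-\mu}{N_{Z_i}},\qquad\tilde S=\sum_k\{X_k(\theta)+\bar\psi_k\}.
\]
Both $G_1$ and $G_2$ have mean zero. The quantity $w_0(\hat\delta_0-\theta)$ is the centered sum of products of $A$ and $Y-\theta A$ with weights $1/N_{Z_i}$. It therefore equals $\sum_k\bar\psi_k-Q$. The arm sizes of table 0 are $\pi_1\hat K+G_1$ and $\pi_0\hat K-G_1$. Hence
\begin{equation}\label{eq:aug}
\tilde W(\tilde\delta-\theta)=\tilde S-Q,\qquad\tilde W=W+\gamma\hat K+(\pi_0-\pi_1)G_1-G_1^2/\hat K .
\end{equation}
Since $m+\kappa=n$, Lemma \ref{lem:mom} gives $\|\tilde W-\gamma n\|_2\le C\sqrt n$.

\textbf{Variance.} We have $E_k\psi=\gamma d_k$, so $E(\tilde S\mid Z_1,\dots,Z_n)=\gamma\sum_kN_kd_k$. Thus $E\tilde S=0$ and
\begin{equation}\label{eq:augvar}
s^2:=\var\tilde S=\sum_kE\big[\var\{X_k(\theta)+\bar\psi_k\mid N_k\}+\gamma^2N_kd_k^2\big].
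\end{equation}
Take $\xi_k=u_k$ and $\zeta_k=u_k+(\mu_k-\mu)^2\ge E_k(Y-\theta A-\mu)^2$. Then $\tilde S$, $G_2$ and $\tilde V(\theta,\mu)$ are sums of regular statistics of Types I and II, and
\[
J\asymp1+\sum_k\lambda_k\Big\{u_k+\frac{(\mu_k-\mu)^2}{(1+\lambda_k)^2}\Big\}\le Cn .
\]
In particular $s^2\le Cn$. The mean squared error bound follows from \eqref{eq:aug}, $|\tilde\delta|\le1$ and $P(\tilde W<\gamma n/2)\le C/n$.

Given $N_k=N\ge1$, the projection of $X_k(\theta)+\bar\psi_k$ on one patient is, up to a constant,
\[
(A-\pi_1)\{Y-\theta A-\mu_k+(\mu_k-\mu)/N\}.
\]
Its variance is $\gamma[\pi_0v_{1k}+\pi_1v_{0k}+\{(\pi_0-\pi_1)d_k+(\mu_k-\mu)/N\}^2]$. So the expression in square brackets in \eqref{eq:augvar} is at least $c\{Nu_k+(\mu_k-\mu)^2/N\}$. Also $E(N_k^{-1};N_k\ge1)\ge q_k^2/\lambda_k\ge c\lambda_k/(1+\lambda_k)^2$. Therefore $s^2\ge cn\Sigma_n$ and $J\le C(1+s^2)$. For the normal approximation we may assume that $s$ is large.

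Next, given $N_k=N\ge1$, \eqref{eq:pair} yields
\[
\cov\{X_k(\theta),\bar\psi_k\}=\frac{N-1}N\big[E_k\{h_\theta(O_1,O_2)\psi_1\}-2\gamma^2d_k^2\big],\qquad\var\bar\psi_k=\frac{E_k\psi^2-\gamma^2d_k^2}N .
\]
Since $N-4(N-1)/N-1/N=(N-1)(N-3)/N$, equation \eqref{eq:augvar} shows that $E\tilde V(\theta,\mu)=s^2$.

\textbf{Substituting the estimates.} Write
\[
\tilde V(\theta+y,\mu+z)=\tilde V(\theta,\mu)+yP_1+y^2P_2+zP_3+yzP_4+z^2P_5 .
\]
Here $P_1$ and $P_2$ are bounded by $Cn$ and have variance at most $Cn$. The statistics $P_3,P_4,P_5$ are sums of Type II statistics, so they are bounded by $C\hat K$ and have variance at most $C\kappa$. The values to be substituted are
\[
y=(\tilde S-Q)/\tilde W,\qquad z=G_2/\hat K-y(\pi_1+G_1/\hat K).
\]
Put $c_1=E(P_1-\pi_1P_3)/(\gamma n)$ and $c_2=EP_3/\kappa$, both bounded. Lemma \ref{lem:mom} and H\"older's inequality give $E|G_2(P_3-c_2\hat K)/\hat K|\le C$. By Markov's and Chebyshev's inequalities, outside an event of probability $C/s$,
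\begin{gather*}
|\tilde S|\le s^{3/2},\qquad|\tilde W-\gamma n|,\ |P_1-EP_1|,\ |P_3-EP_3|\le\sqrt{ns},\\
(G_1^2+G_2^2)/\hat K\le s,\qquad|G_2P_3/\hat K-c_2G_2|\le s .
\end{gather*}
Then $|Q|\le s$ and $|y|\le Cs^{3/2}/n$. As $s^2\le Cn$, each of $ny^2$, $\hat Kz^2$ and $|yG_1|$ is $O(s)$. So the three quadratic terms are $O(s)$, and
\[
yP_1+zP_3=y(P_1-\pi_1P_3)+c_2G_2+O(s)=c_1\tilde S+c_2G_2+O(s).
\]
This is \eqref{eq:ratio2} for $V=\tilde V(\tilde\delta,\hat\mu)$, with the regular statistic $2L=\tilde V(\theta,\mu)+c_1\tilde S+c_2G_2$. By \eqref{eq:aug}, $(\tilde\delta-\ate)/\tilde\tau=(\tilde S-Q)/\sqrt V$. Lemma \ref{lem:ratio} proves (a).

\textbf{Part (b).} With $S=\sum_kX_k(\ds)$, we have $\tilde S-S=(\ds-\ate)W+\sum_k\bar\psi_k$. This has mean zero and standard deviation $O(|\ds-\ate|\sqrt n+\sqrt\kappa)=o(\sqrt n)$. Moreover $S=O_p(\sqrt n)$ and $Q=O_p(1)$, and both $W/n$ and $\tilde W/n$ converge to $\gamma$ in probability. Hence $(\tilde S-Q)/\tilde W=S/W+o_p(n^{-1/2})$, as claimed.\qed

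\end{document}
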